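\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[total={6in,8.4in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\def\R{\mathbb R}\def\C{\mathbb C}\def\E{\mathbb E}\def\d{\mathrm d}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cP{\mathcal P}
\def\cT{\mathcal T}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\Law{\mathrm{Law}}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A necessary and sufficient condition for the local exponential stability of invariant measures of McKean-Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
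We characterize the invariant probability measures of a McKean-Vlasov equation on $\R^d$ that are locally exponentially stable in the Wasserstein metric $W_1$. We make no confinement assumption, and the noise may be state-dependent, degenerate or absent. Stability holds if and only if the equation with frozen interaction is exponentially stable and Cormier's Fredholm determinant has no zero in the closed right half-plane. We find the optimal rate, and we prove that a zero with positive real part causes non-linear instability. For elliptic noise we also treat zeros on the imaginary axis: stability is then decided by an ordinary differential equation on a smooth finite-dimensional manifold of probability measures.
\end{abstract}

\section{Introduction}

This paper deals with the McKean-Vlasov equation on $\R^d$
\begin{equation}\label{eq:MV}
\d X_t=b(X_t)\,\d t+\int_{\R^d}F(X_t,y)\,\mu_t(\d y)\,\d t+\sigma(X_t)\,\d B_t,\qquad \mu_t=\Law(X_t),\quad \mu_0=\nu,
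\end{equation}
where $B$ is a Brownian motion in $\R^{d'}$, independent of $X_0$. It describes a typical particle in a large system with pair interaction $F$, see \cite{Sznitman}. Convex potentials \cite{CMV} or weak interactions \cite{EGZ} lead to a single invariant probability measure, which attracts every solution. Outside these regimes several invariant measures can coexist \cite{Dawson}, and each of them, say $\nu_\infty$, raises its own question:

\medskip
\textit{Exactly when does $\nu_\infty$ attract the nearby solutions, and what is the best rate?}
\medskip

For equations with a free energy, local convergence was proved by Tamura \cite{Tamura} and by Monmarch\'e and Reygner \cite{MR}, who also treat a kinetic equation. Our starting point is the criterion of Cormier \cite[Th.~2.5]{Cormier}, which needs no such structure. He associates an analytic function with $\nu_\infty$. If its zeros have real parts at most $-\lambda'<0$, he obtains local convergence in $W_1$ at some rate $\lambda<\lambda'$. His standing assumptions are that $\sigma$ is constant and invertible, that $b$ is globally Lipschitz, and that the drift is dissipative at large distances. Under these assumptions he also shows that the condition on the zeros is necessary.

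Later works use the linearized semigroup, as Delarue and Tse \cite{DT} did on the torus. Zhang \cite{Zhang1} deduces local convergence in generalized Kantorovich-Rubinstein metrics from its decay. Fan and Zhang \cite{FZ} obtain convergence in $W_p$, assuming a Poincar\'e inequality and ultracontractivity. Zhang \cite{Zhang2} proves instability when this semigroup is quasi-compact in $L^2(\nu_\infty)$ and has an unstable eigenvalue. These three papers allow drifts that are non-linear in the measure, which we do not consider, but they require uniform ellipticity. Chan-Ashing and Cormier \cite{CC} show that linear and non-linear exponential stability are equivalent when $\sigma=I_d$, $F$ is bounded, and $b$ is Lipschitz and dissipative at large distances. Criteria based on smallness conditions, for singular coefficients, are given in \cite{HWX}.

Our contributions are as follows. First, in Section~\ref{sec:2}, we remove both the ellipticity and the confinement assumptions. Theorem~\ref{th:1} is a necessary and sufficient condition for local exponential stability, valid for every invariant measure with a first moment, under regularity assumptions only. It also gives the optimal rate and an instability criterion.

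Two difficulties arise. With degenerate noise, the flow of \eqref{eq:MV} need not be differentiable for $W_1$. We show that it is differentiable when tested against compact sets of functions, and that this is enough to compute its exponent exactly. The test functions are measured in a Lipschitz norm anchored on the support of $\nu_\infty$. The second difficulty is that nothing is known a priori about the equation with frozen interaction. We prove that its exponential stability, which in \cite{Cormier,CC} comes from the standing assumptions, is forced by that of \eqref{eq:MV}.

Second, in Section~\ref{sec:3}, we treat the critical case, in which zeros lie on the imaginary axis and linearization does not decide stability. For elliptic noise, Theorem~\ref{th:2} reduces the local dynamics to an ordinary differential equation. Bifurcations of stationary solutions are studied in \cite{Zhang3,HL}, and a center manifold is built in \cite{Neurons} for the Fokker-Planck equation of a model of neurons. The manifold that we construct consists of probability measures, although the linearized flow does not preserve positivity. We leave open the critical case with degenerate noise.

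\section{The stability criterion}\label{sec:2}

\subsection{Main result}

\begin{assumption}\label{ass}
The functions $b:\R^d\to\R^d$, $\sigma:\R^d\to\R^{d\times d'}$ and $F:\R^{2d}\to\R^d$ are $C^1$. The derivative $\nabla\sigma$ is bounded, $\nabla F$ is bounded and uniformly continuous, and for some $L\in\R$,
\[(x-x')\cdot(b(x)-b(x'))\le L|x-x'|^2,\qquad x,x'\in\R^d.\]
\end{assumption}

By the usual Picard iteration, \eqref{eq:MV} is then well posed for every $\nu$ in $\cP_1$, the set of probability measures with a first moment. We fix an invariant probability measure $\nu_\infty\in\cP_1$. It is \emph{stable} if $\sup_tW_1(\mu_t,\nu_\infty)\to0$ as $W_1(\nu,\nu_\infty)\to0$. It is \emph{asymptotically stable} if moreover $\mu_t\to\nu_\infty$ in $W_1$ for all $\nu$ near $\nu_\infty$. It is \emph{locally exponentially stable} if there are $\lambda,C,\epsilon>0$ such that
\begin{equation}\label{eq:LES}
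W_1(\nu,\nu_\infty)<\epsilon\quad\Longrightarrow\quad W_1(\mu_t,\nu_\infty)\le Ce^{-\lambda t}W_1(\nu,\nu_\infty)\quad\text{for all }t\ge0.
\end{equation}

Put $\alpha(x):=\int F(x,y)\nu_\infty(\d y)$. The \emph{frozen equation} is
\begin{equation}\label{eq:frozen}
\d Y_t=(b+\alpha)(Y_t)\,\d t+\sigma(Y_t)\,\d B_t.
\end{equation}
Its semigroup $(P_t)$ leaves $\nu_\infty$ invariant. We introduce two exponents:
\begin{align*}
\kappa&:=-\lim_{t\to\infty}\frac1t\log\sup_{\nu\ne\nu_\infty}\frac{W_1(\nu P_t,\nu_\infty)}{W_1(\nu,\nu_\infty)},\\
\lambda_*&:=-\lim_{t\to\infty}\frac1t\log\ell(t),\qquad\text{where}\quad \ell(t):=\limsup_{W_1(\nu,\nu_\infty)\to0}\frac{W_1(\mu_t,\nu_\infty)}{W_1(\nu,\nu_\infty)}.
\end{align*}
The quantities under the logarithms are submultiplicative, and they are locally bounded by \eqref{eq:basic} and \eqref{eq:apriori} below. So both limits exist in $(-\infty,+\infty]$.

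The number $\lambda_*$ is the optimal rate: \eqref{eq:LES} holds for every $\lambda\in(0,\lambda_*)$ and for no $\lambda>\lambda_*$. Indeed, if $0<\lambda<\lambda_*$, it suffices to choose $T$ with $\ell(T)<e^{-\lambda T}$ and to iterate. The other claim is clear. In particular, local exponential stability means $\lambda_*>0$.

Following \cite{Cormier}, let $\cH:=L^2(\nu_\infty;\C^d)$ and define operators on $\cH$ by
\[\Theta_th(x):=\int\nabla_y\E_yF(x,Y_t)\,h(y)\,\nu_\infty(\d y),\qquad \hat\Theta(z):=\int_0^\infty e^{-zt}\Theta_t\,\d t.\]
By Lemma~\ref{lem:zeros}, $\hat\Theta$ is an analytic family of Hilbert-Schmidt operators on $D:=\{\Re z>-\kappa\}$. The regularized determinant
\[\Delta(z):=\det\nolimits_2(I-\hat\Theta(z)),\qquad z\in D,\]
vanishes exactly when $1$ is an eigenvalue of $\hat\Theta(z)$, see \cite{Simon}. When $\Delta$ has a zero, we write $-\lambda'$ for the supremum of the real parts of its zeros.

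\begin{theorem}\label{th:1}
Let Assumption~\ref{ass} hold, and let $\nu_\infty\in\cP_1$ be an invariant probability measure of \eqref{eq:MV}.
\begin{enumerate}[label=(\alph*)]
\item $\nu_\infty$ is locally exponentially stable if and only if $\kappa>0$ and $\Delta$ has no zero in $\{\Re z\ge0\}$.
\item If $\Delta$ has a zero, then $\lambda_*=\lambda'$. Otherwise $\lambda_*\ge\kappa$. In both cases
\[\lambda_*=-\lim_{t\to\infty}\frac1t\log\norm{Q_t},\]
where $(Q_t)$ is the linearized semigroup of Section~\ref{sec:Q}.
\item Suppose that $\Delta$ has a zero. If $\lambda'>0$, there are initial laws arbitrarily close to $\nu_\infty$ for which $t^{-1}\log W_1(\mu_t,\nu_\infty)\to-\lambda'$. If $\lambda'<0$, then $\nu_\infty$ is not stable.
\end{enumerate}
\end{theorem}

\subsection{Remarks and examples}

\subsubsection*{Dissipative drifts}
Under the assumptions of \cite[Th.~2.5]{Cormier}, Eberle's contraction theorem \cite{Eberle} gives $\kappa>0$. That result is thus contained in Theorem~\ref{th:1}, and it holds for every $\lambda\in(0,\min(\lambda',\kappa))$. Assumption~\ref{ass} also allows superlinear drifts such as $b(x)=x-x^3$.

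\subsubsection*{Degenerate noise}
Contraction estimates for kinetic equations, such as those of \cite{Schuh}, give $\kappa>0$ for non-convex potentials. For an explicit example, take $\gamma>0$ and $\phi\in C^2_b(\R)$, and consider
\[\d q_t=p_t\,\d t,\qquad \d p_t=(-\gamma p_t-q_t+\E\phi(q_t))\,\d t+\sqrt{2\gamma}\,\d B_t.\]
Let $Z$ be a standard Gaussian variable. The measure $\mathcal N(m,1)\otimes\mathcal N(0,1)$ is invariant when $m=\E\phi(m+Z)$. The frozen drift is affine with a stable matrix, so $\kappa>0$. The operator $\hat\Theta(z)$ has rank at most one and trace $c/(z^2+\gamma z+1)$, where $c=\E\phi'(m+Z)$. So this measure is locally exponentially stable if and only if $c<1$, and it is unstable if $c>1$.

\subsubsection*{The condition $\kappa>0$ cannot be omitted}
For $\d X_t=(X_t-2\E X_t)\d t$ and $\nu_\infty=\delta_0$, we have $1-\hat\Theta(z)=(z+1)/(z-1)$. This function has no zero in $\{\Re z\ge0\}$. However $\kappa=-1$, and the variance of $X_t$ grows exponentially.

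\subsubsection*{A negative exponent does not imply instability}
One might expect the last claim of (c) to hold whenever $\lambda_*<0$. This is false. Take $d=2$, $F=0$, $\sigma=I_2$ and
\[b(x)=\bigl(-x_1,\,-x_2+2\rho(x_1)\tanh(x_2/\rho(x_1))\bigr),\qquad\rho(x_1)=(1+x_1^2)^{1/4}.\]
Since $x\cdot b(x)\le C-|x|^2/2$, Harris' theorem \cite{HM} gives an invariant measure such that $W_1(\nu P_t,\nu_\infty)\le Ce^{-ct}(1+W_1(\nu,\nu_\infty))$. Together with \eqref{eq:apriori}, this shows that $\nu_\infty$ is asymptotically stable.

Now start \eqref{eq:frozen} from $(x_1,0)$ and let $x_1\to\infty$. On a fixed time interval, the second coordinate $Y^{(2)}$ stays bounded in probability, while $\rho(Y^{(1)})\to\infty$. So $\partial_2b_2(Y_s)\to1$, and $\partial_{x_2}\E_xY^{(2)}_t\to e^t$. By Lemma~\ref{lem:norm}, $\lambda_*=\kappa\le-1$. Thus the failure of \eqref{eq:LES} does not exclude weaker forms of convergence.

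\subsubsection*{Other metrics}
Let $p>1$, and suppose that $\lambda_*>0$ and $W_p(\nu P_t,\nu_\infty)\le Ce^{-\kappa_pt}W_p(\nu,\nu_\infty)$ with $\kappa_p>0$. The $L^p$ version of \eqref{eq:basic} gives
\[W_p(\mu_{t+T},\nu_\infty)\le Ce^{-\kappa_pT}W_p(\mu_t,\nu_\infty)+C_TW_1(\mu_t,\nu_\infty).\]
Iterating with $T$ large, we get \eqref{eq:LES} in $W_p$ for every $\lambda<\min(\lambda_*,\kappa_p)$.

\subsection{Notations and first estimates}

Constants may change from line to line, and $C_T$ denotes a constant valid for times in $[0,T]$. We write $\ps{\eta,f}=\int f\,\d\eta$. Let $\Sigma$ be the support of $\nu_\infty$, let $d_\Sigma$ be the distance to $\Sigma$, and let $\varpi$ be a bounded concave modulus of continuity of $\nabla F$.

A continuous field $k_t(x)$ is \emph{admissible} if it is bounded and Lipschitz in $x$, locally uniformly in $t$. Let $Y^{k,x}$ solve \eqref{eq:frozen} with the extra drift $k$, starting from $x$, and put $Y^x:=Y^{0,x}$. It\^o's formula and Gr\"onwall's lemma give
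\begin{equation}\label{eq:basic}
\bigl(\E|Y^{k,x}_t-Y^y_t|^2\bigr)^{1/2}\le C_T\Bigl(|x-y|+\int_0^t\norm{k_s}_\infty\d s\Bigr).
\end{equation}
For a solution of \eqref{eq:MV} we set
\[\eta_t:=\mu_t-\nu_\infty,\qquad w(t):=W_1(\mu_t,\nu_\infty),\qquad k_t:=k^{\eta_t},\quad\text{where }k^\eta(x):=\ps{\eta,F(x,\cdot)}.\]
This field is admissible, and $\mu_t=\int\Law(Y^{k,x}_t)\,\nu(\d x)$. Kantorovich duality, followed by \eqref{eq:basic} and Gr\"onwall's lemma, gives
\begin{equation}\label{eq:apriori}
\norm{k_t}_\infty\le Cw(t),\qquad|k_t(x)-k_t(x')|\le C\varpi(|x-x'|)w(t),\qquad w(t)\le C_Tw(0).
\end{equation}

The continuous function $P_td_\Sigma\ge0$ has integral zero under $\nu_\infty$, so it vanishes on $\Sigma$. By continuity of the paths, $Y^y$ almost surely never leaves $\Sigma$ when $y\in\Sigma$.

Test functions are complex-valued, and we identify those that differ by a constant. Let $\cC$ be the Banach space of $C^1$ functions with bounded gradient, with norm $\norm{\nabla f}_\infty$. Let $J^x_t$ solve the first variation equation along $Y^x$, with $J_0^x=I_d$. We use the following standard facts, obtained by localization. The matrix $J_t^x$ is the derivative in probability of $x\mapsto Y^x_t$, the pair $(Y_t^x,J^x_t)$ is continuous in probability in $(t,x)$, and $\E|J^x_t|^2\le C_T$. Hence, for $f\in\cC$,
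\begin{equation}\label{eq:grad}
\nabla P_tf(x)=\E\bigl[(J_t^x)^{\mathsf T}\nabla f(Y_t^x)\bigr]
\end{equation}
is continuous in $(t,x)$ and bounded by $C_T\norm{\nabla f}_\infty$.

Our main space is defined by the norm
\[[f]:=\sup\Bigl\{\frac{|f(x)-f(y)|}{|x-y|}:\ x\in\R^d,\ y\in\Sigma,\ x\ne y\Bigr\}.\]
Let $\cX$ be the closure of $\cC$ in the Banach space of continuous functions with $[f]<\infty$. By \eqref{eq:basic} and the invariance of $\Sigma$, we have $[P_tf]\le C_T[f]$. So $P_t$ acts on $\cX$. From now on, $\norm\cdot$ is an operator or dual norm. For $\eta\in\cX^*$ and an operator $S$ with values in $\cX$, we write $\eta S$ for $\eta\circ S$.

\begin{lemma}\label{lem:norm}
For $\nu\in\cP_1$ and $f\in\cX$,
\[\norm{\nu-\nu_\infty}=W_1(\nu,\nu_\infty),\qquad [f]=\sup_{\nu\ne\nu_\infty}\frac{|\ps{\nu-\nu_\infty,f}|}{W_1(\nu,\nu_\infty)}.\]
In particular, $P_1$ has spectral radius $e^{-\kappa}$ on $\cX$.
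\end{lemma}
\begin{proof}
Every coupling of $\nu$ and $\nu_\infty$ is carried by $\R^d\times\Sigma$, so $|\ps{\nu-\nu_\infty,f}|\le[f]W_1(\nu,\nu_\infty)$. Kantorovich duality holds with real test functions in $\cC$, which gives the first identity.

For the second, fix $x\in\R^d$ and $y\in\Sigma$. Let $p>0$ be the $\nu_\infty$-mass of the ball of center $y$ and radius $r$, and let $\rho$ be $\nu_\infty$ conditioned on this ball. The probability measure $\nu=\nu_\infty+p(\delta_x-\rho)$ satisfies
\[W_1(\nu,\nu_\infty)\le p(|x-y|+r),\qquad\ps{\nu-\nu_\infty,f}=p(f(x)-\ps{\rho,f}).\]
Let $r\to0$. The two identities show that the supremum in the definition of $\kappa$ is $\norm{P_t}$.
\end{proof}

We will use one consequence of the analytic Fredholm theorem:
\begin{itemize}
\item[(F)] If $S-S'$ is compact and $\rho$ exceeds the spectral radius of $S'$, then the spectrum of $S$ in $\{|\zeta|\ge\rho\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. The same holds for the adjoint of $S$.
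\end{itemize}

\subsection{The linearized semigroup}\label{sec:Q}

The semigroup below is that of \cite{Zhang1,CC}, and we construct it through a Volterra equation as in \cite{CC}. What we need in addition is a compactness property on $\cX$.

The map $Vf:=\nabla f|_\Sigma$ extends to a bounded operator from $\cX$ to $\cH$, since $|\nabla f|\le2[f]$ on $\Sigma$. Define $U:\cH\to\cC$ and $K:\cX\to\cC$ by
\[Uh(y):=\int h(x)\cdot(F(x,y)-F(x,0))\,\nu_\infty(\d x),\qquad K:=UV.\]
For $\eta\in\cX^*$ and $f\in\cC$ we have
\begin{equation}\label{eq:K}
\ps{\eta,Kf}=\ps{\nu_\infty,k^\eta\cdot\nabla f},\qquad\norm{\eta U}=\norm{k^\eta}_\cH.
\end{equation}

\begin{lemma}\label{lem:K}
The operators $U$ and $K$ are compact, and $t\mapsto KP_t$ is norm continuous with values in $\mathcal L(\cX,\cC)$.
\end{lemma}
\begin{proof}
The map $x\mapsto F(x,\cdot)\in\cC^d$ is bounded and continuous. Approximating it in $L^2(\nu_\infty)$ by simple functions, we approximate $U$ in norm by operators of finite rank.

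Now let $Y$ be stationary, and let $f\in\cC$. By \eqref{eq:grad}, and because $Y_s$ has law $\nu_\infty$,
\[\partial_j(KP_sf-Kf)(y)=\E\Bigl[\nabla f(Y_s)\cdot\bigl(J_s\,\partial_{y_j}F(Y_0,y)-\partial_{y_j}F(Y_s,y)\bigr)\Bigr].\]
As $Y_s\in\Sigma$, this gives
\[\norm{KP_s-K}\le C\,\E\bigl[|J_s-I_d|+\varpi(|Y_s-Y_0|)\bigr]\xrightarrow[s\to0]{}0.\]
We conclude with $KP_{t+s}-KP_t=(KP_s-K)P_t$.
\end{proof}

The semigroup $P_t$ need not be strongly continuous on $\cX$. For a continuous path $(g_s)$ in $\cC$, we therefore define $\int_0^tP_{t-s}g_s\,\d s$ pointwise. By \eqref{eq:grad} it belongs to $\cC$. By Fubini's theorem, such integrals commute with $P_r$, with $V$, and with integration against elements of $\cP_1$.

By Lemma~\ref{lem:K}, the equation $H_t=KP_t+\int_0^tKP_{t-s}H_s\,\d s$ has a unique norm continuous solution in $\mathcal L(\cX,\cC)$, and each $H_t$ is compact. Put
\[Q_tf:=P_tf+\int_0^tP_{t-s}H_sf\,\d s.\]
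Then $KQ_t=H_t$. So $u_t=Q_tf$ is the only solution of
\begin{equation}\label{eq:Q}
u_t=P_tf+\int_0^tP_{t-s}Ku_s\,\d s
\end{equation}
for which $Ku_t$ is continuous in $\cC$. By this uniqueness, $(Q_t)$ is a semigroup on $\cX$. For $f\in\cC$, the gradient $\nabla Q_tf(x)$ is continuous in $(t,x)$ and bounded by $C_T\norm{\nabla f}_\infty$. Finally, approximating $s\mapsto H_s$ uniformly by step functions, we see that
\begin{equation}\label{eq:compact}
Q_t-P_t\ \text{ is compact on }\cX.
\end{equation}

\begin{lemma}\label{lem:zeros}
The function $\hat\Theta$ is analytic on $D$, with values in the Hilbert-Schmidt operators. For $z\in D$, we have $\Delta(z)=0$ if and only if some $f\in\cX\setminus\{0\}$ satisfies $Q_tf=e^{zt}f$ for all $t\ge0$.
\end{lemma}
\begin{proof}
The kernel of $\Theta_t$ is bounded by $C\norm{P_t}$ on $\R^d\times\Sigma$, which proves the first claim. The transpose of $\Theta_t$ for the bilinear pairing on $\cH$ is $VP_tU$. Put $\hat P(z):=\int_0^\infty e^{-zt}P_t\,\d t$, a bounded operator from $\cC$ to $\cX$. By the Fredholm alternative, $\Delta(z)=0$ if and only if $h=V\hat P(z)Uh$ for some $h\ne0$. Through the relations $h=Vf$ and $f=\hat P(z)Uh$, this is equivalent to
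\[f=\hat P(z)Kf\quad\text{for some }f\ne0.\]
If this holds, applying $P_t$ gives
\[e^{zt}f=P_tf+\int_0^te^{z(t-s)}P_sKf\,\d s.\]
This identity says that $e^{zt}f$ solves \eqref{eq:Q}, that is, $Q_tf=e^{zt}f$. Conversely, multiplying it by $e^{-zt}$ and letting $t\to\infty$, we recover $f=\hat P(z)Kf$.
\end{proof}

\subsection{Control of the non-linear flow}

We first extend the sensitivity formula of \cite[Prop.~2.11]{Cormier} to our assumptions, following the argument given there.

\begin{lemma}\label{lem:sens}
Let $k$ be admissible, and let $Y^k$ solve \eqref{eq:frozen} with the extra drift $k$. Put $\rho_t=\Law(Y^k_t)$, and suppose that $\rho_0\in\cP_1$. For $f\in\cC$,
\[\ps{\rho_t,f}=\ps{\rho_0,P_tf}+\int_0^t\ps{\rho_s,k_s\cdot\nabla P_{t-s}f}\,\d s.\]
\end{lemma}
\begin{proof}
Let $\psi(s)=\ps{\rho_s,P_{t-s}f}$. Let $Z$ solve \eqref{eq:frozen} on $[s,s+\delta]$ with $Z_s=Y^k_s$, and put $\xi=Y^k-Z$ and $g=P_{t-s-\delta}f$. The Markov property gives
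\[\psi(s+\delta)-\psi(s)=\E[g(Z_{s+\delta}+\xi_{s+\delta})-g(Z_{s+\delta})].\]
By \eqref{eq:basic}, $\xi_u=O(\delta)$ in $L^2$ for $u\in[s,s+\delta]$. So $\psi$ is Lipschitz. In the equation for $\xi_{s+\delta}$, the stochastic integral is $O(\delta^{3/2})$ in $L^2$. The contribution of $b+\alpha$ is $o(\delta)$ in probability, by continuity. Hence $\xi_{s+\delta}/\delta\to k_s(Y^k_s)$ in probability, and therefore in $L^1$. By \eqref{eq:grad}, the right derivative of $\psi$ is $\ps{\rho_s,k_s\cdot\nabla P_{t-s}f}$.
\end{proof}

Applied to \eqref{eq:MV} and combined with \eqref{eq:K}, the lemma gives
\[\ps{\eta_t,f}-\ps{\eta_0,P_tf}-\int_0^t\ps{\eta_s,KP_{t-s}f}\,\d s=\int_0^t\ps{\eta_s,k_s\cdot\nabla P_{t-s}f}\,\d s.\]
Write this identity with $(u,KQ_{t-u}f)$ in place of $(t,f)$, integrate over $u\in[0,t]$, and add the result to the identity itself. By \eqref{eq:Q} and Fubini's theorem, we obtain the variation of constants formula (compare \cite{Zhang1,CC})
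\begin{equation}\label{eq:VC}
\ps{\eta_t,f}=\ps{\eta_0,Q_tf}+\int_0^t\ps{\eta_s,k_s\cdot\nabla Q_{t-s}f}\,\d s,\qquad f\in\cC.
\end{equation}

In what follows, $o(w(0))$ refers to the limit $w(0)\to0$, uniformly in the initial law, with all times fixed.

\begin{lemma}\label{lem:lin}
For every compact operator $S$ from a Banach space to $\cX$, and all $t,T\ge0$,
\begin{align}
\norm{\eta_tS-\eta_0Q_tS}&=o(w(0)),\label{eq:weak}\\
w(T)&\le\norm{\eta_0Q_T}+C_T\int_0^T\norm{\eta_sU}\,\d s+o(w(0)).\label{eq:strong}
\end{align}
\end{lemma}
\begin{proof}
Take any sequence of initial laws with $0<w(0)\to0$, and fix $f\in\cC$. For each $s$, the functions $k_s\cdot\nabla Q_{t-s}f/w(0)$ are uniformly bounded and equicontinuous at every point, by \eqref{eq:apriori}. Since $\mu_s\to\nu_\infty$ weakly, their integrals against $\eta_s$ tend to zero. By \eqref{eq:VC} and dominated convergence, the functionals $(\eta_t-\eta_0Q_t)/w(0)$ tend to zero at $f$. They are bounded in $\cX^*$, and $\cC$ is dense in $\cX$. So they tend to zero uniformly on compact sets, which is \eqref{eq:weak}.

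Next, take in \eqref{eq:VC} the supremum over real $f$ with $\norm{\nabla f}_\infty\le1$. This gives
\[w(T)\le\norm{\eta_0Q_T}+C_T\int_0^T\ps{\mu_s+\nu_\infty,|k_s|}\,\d s.\]
By \eqref{eq:apriori}, an optimal coupling and Jensen's inequality,
\[\ps{\mu_s,|k_s|}\le\ps{\nu_\infty,|k_s|}+Cw(s)\varpi(w(s)).\]
Finally, $\ps{\nu_\infty,|k_s|}\le\norm{\eta_sU}$ by \eqref{eq:K}.
\end{proof}

The integral in \eqref{eq:strong} is of the same order as $w(0)$, so it is not a small remainder. However, it involves only the compact operator $U$, to which \eqref{eq:weak} applies. This leads to the main estimate.

\begin{proposition}\label{prop:key}
Let $\Pi$ be a projection of finite rank on $\cX$, possibly zero, that commutes with $(Q_t)$. Let $\omega>\lim_tt^{-1}\log\norm{Q_t(I-\Pi)}$. There are arbitrarily large times $\tau$ such that
\[w(\tau)\le e^{\omega\tau}w(0)+C_\tau\norm{\eta_0\Pi}+o(w(0)).\]
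\end{proposition}
\begin{proof}
Choose $T,q>0$ with $\norm{Q_T(I-\Pi)}\le q<e^{\omega T}$. For $s\in[nT,(n+1)T]$ we have $\norm{Q_s(I-\Pi)}\le C_Tq^n$, where $C_T$ does not depend on $n$. Applying \eqref{eq:weak} to $U$ and to $\Pi$, we get
\begin{align*}
\norm{\eta_sU}&\le C_Tq^nw(0)+C_{T,n}\norm{\eta_0\Pi}+o(w(0)),\\
\norm{\eta_{nT}Q_T}&\le q\,w(nT)+C_{T,n}\norm{\eta_0\Pi}+o(w(0)).
\end{align*}
We now use \eqref{eq:strong} with the initial law $\mu_{nT}$. The errors can be integrated in $s$ by dominated convergence, and we find
\[w((n+1)T)\le q\,w(nT)+C_Tq^nw(0)+C_{T,n}\norm{\eta_0\Pi}+o(w(0)).\]
By induction on $n$,
\[w(nT)\le(q^n+C_Tnq^{n-1})w(0)+C_{T,n}\norm{\eta_0\Pi}+o(w(0)).\]
Take $\tau=nT$ with $n$ large.
\end{proof}

\subsection{The frozen equation inherits stability}

\begin{proposition}\label{prop:frozen}
We have $\lambda_*=-\lim_tt^{-1}\log\norm{Q_t}$. Moreover, $\lambda_*>0$ implies $\kappa>0$.
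\end{proposition}
\begin{proof}
Fix $\bar\nu\in\cP_1$ and $f\in\cX$, and start from $\nu=\nu_\infty+\epsilon(\bar\nu-\nu_\infty)$. Then $w(0)=\epsilon W_1(\bar\nu,\nu_\infty)$. Letting $\epsilon\to0$ in \eqref{eq:weak} gives
\[|\ps{\bar\nu-\nu_\infty,Q_tf}|\le[f]\,\ell(t)\,W_1(\bar\nu,\nu_\infty).\]
So $\norm{Q_t}\le\ell(t)$ by Lemma~\ref{lem:norm}. Conversely, let $\omega>\lim_tt^{-1}\log\norm{Q_t}$. Proposition~\ref{prop:key} with $\Pi=0$ gives $\ell(\tau)\le e^{\omega\tau}$ for arbitrarily large $\tau$. This proves the formula.

Suppose now that $\lambda_*>0$ and $\kappa\le0$. The spectral radius of $Q_1$ is less than $1$, and that of $P_1$ is at least $1$. By \eqref{eq:compact} and (F), there are $f\in\cX\setminus\{0\}$ and $|\zeta|\ge1$ with $P_1f=\zeta f$. We normalize $f$ by $\ps{\nu_\infty,f}=0$, so that this is an equality of functions. We reach a contradiction in three steps.

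\smallskip\noindent\textbf{Step 1. The function $f$ is not constant on $\Sigma$.}
Fix $x\notin\Sigma$ and start \eqref{eq:MV} from $(1-\epsilon)\nu_\infty+\epsilon\delta_x$. Then $\mu_t\ge\epsilon\Law(Y_t^{k,x})$, so
\[\epsilon\,\E d_\Sigma(Y_t^{k,x})\le\ps{\mu_t,d_\Sigma}\le w(t).\]
Divide by $\epsilon$ and let $\epsilon\to0$. By \eqref{eq:basic} and \eqref{eq:apriori}, we get $P_td_\Sigma(x)\le\ell(t)W_1(\delta_x,\nu_\infty)$, which tends to zero as $t\to\infty$. If $f$ were constant on $\Sigma$, it would vanish there, and $|f|\le[f]d_\Sigma$. Then $|f(x)|\le P_n|f|(x)\to0$ for all $x\notin\Sigma$, so $f=0$.

\smallskip\noindent\textbf{Step 2. The function $f$ takes finitely many values on $\Sigma$.}
Since $P_1$ is a contraction of $L^1(\nu_\infty)$, Step 1 gives $|\zeta|=1$. Let $Y$ be stationary. The martingale $\zeta^{-n}f(Y_n)$ is uniformly integrable, so its increments tend to zero in $L^1$. They all have the same $L^1$ norm, and hence $f(Y_1)=\zeta f(Y_0)$ almost surely.

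Put $\phi=f/(1+|f|)$, and define $\xi_p\in\cX^*$ for $p\ge1$ by
\[\ps{\xi_p,g}:=\int\phi^p\,(g-\ps{\nu_\infty,g})\,\d\nu_\infty.\]
From $\phi(Y_1)=\zeta\phi(Y_0)$ we obtain $\xi_pP_1=\zeta^{-p}\xi_p$. By (F), the $\xi_p$ span a space of finite dimension. So some non-trivial combination $\sum_{p\ge1}c_p\phi^p$ is constant $\nu_\infty$-almost everywhere, and hence on $\Sigma$. It follows that $\phi$, and therefore $f$, takes finitely many values on $\Sigma$.

\smallskip\noindent\textbf{Step 3. A conserved quantity.}
As $f$ is Lipschitz on $\Sigma$, Steps 1 and 2 split $\Sigma$ into two non-empty sets $\Sigma_0$ and $\Sigma_1$ at positive distance from each other. By continuity, a path of $Y$ that starts in $\Sigma_i$ stays in $\Sigma_i$. Choose $g\in\cC$ equal to $i$ in a neighborhood of $\Sigma_i$, for $i=0,1$. On $\Sigma$ we have $P_tg=g$ and, by \eqref{eq:grad}, $\nabla P_tg=0$. Thus $KP_tg=0$, and \eqref{eq:Q} gives $Q_tg=P_tg$. So $[Q_tg]$ is bounded away from zero, which contradicts $\norm{Q_t}\to0$.
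\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}

\begin{proof}[Proof of (b)]
The formula for $\lambda_*$ is part of Proposition~\ref{prop:frozen}. By Lemma~\ref{lem:zeros}, every zero $z$ of $\Delta$ satisfies $\lambda_*\le-\Re z<\kappa$.

Conversely, suppose that $\lambda_*<\kappa$. By \eqref{eq:compact} and (F), the spectrum of $Q_1$ on the circle $|\zeta|=e^{-\lambda_*}$ is an isolated part of the spectrum, and its Riesz projection $\Pi$ is non-zero and of finite rank. This projection commutes with $(Q_t)$. Since $t\mapsto Q_tf$ is pointwise continuous, $(Q_t)$ acts on the range of $\Pi$ as a matrix exponential. An eigenvector of its generator gives, by Lemma~\ref{lem:zeros}, a zero of $\Delta$ with real part $-\lambda_*$. This proves (b), and shows that the supremum defining $\lambda'$ is attained.
\end{proof}

\begin{proof}[Proof of (a)]
If $\kappa>0$ and every zero has negative real part, then $\lambda_*>0$ by (b), because the supremum is attained. If $\lambda_*>0$, then $\kappa>0$ by Proposition~\ref{prop:frozen}, and every zero satisfies $\Re z\le-\lambda_*<0$.
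\end{proof}

\begin{proof}[Proof of (c)]
We use an invariant cone, as in the classical proofs of instability \cite[Ch.~5]{Henry}. Let $\Pi$ be as in the proof of (b), and put $u(t):=\norm{\eta_t\Pi}\le\norm\Pi w(t)$. By linear algebra on the range of $\Pi$, for every $\omega<-\lambda'$ and all large $t$,
\begin{equation}\label{eq:lower}
\norm{\eta Q_t\Pi}\ge3e^{\omega t}\norm{\eta\Pi},\qquad\eta\in\cX^*.
\end{equation}
Choose $\omega<-\lambda'$ to which Proposition~\ref{prop:key} applies, with $\omega>0$ if $\lambda'<0$. Fix a time $\tau$ given by that proposition for which \eqref{eq:lower} holds. By Lemma~\ref{lem:norm}, there is $\bar\nu\in\cP_1$ with $(\bar\nu-\nu_\infty)\Pi\ne0$. Take $M\ge2C_\tau e^{-\omega\tau}$ so large that the laws $\nu_\infty+\epsilon(\bar\nu-\nu_\infty)$, $0<\epsilon\le1$, lie in the cone $\{w\le Mu\}$.

By \eqref{eq:weak}, \eqref{eq:lower} and Proposition~\ref{prop:key}, there is $\delta>0$ such that $w(0)\le\min(Mu(0),\delta)$ implies
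\[u(\tau)\ge2e^{\omega\tau}u(0),\qquad w(\tau)\le2Me^{\omega\tau}u(0)\le Mu(\tau).\]
So the solution started from $\nu_\infty+\epsilon(\bar\nu-\nu_\infty)$ lies in the cone at the times $n\tau$, for as long as $w\le\delta$.

If $\lambda'<0$, then $u$ at least doubles at each step. Hence $w$ eventually exceeds $\delta$, however small $\epsilon$ is, and $\nu_\infty$ is not stable.

If $\lambda'>0$ and $\epsilon$ is small, then $w(t)\to0$, and the solution lies in the cone at all the times $n\tau$. Given $\omega'<-\lambda'$, choose $m$ such that \eqref{eq:lower} holds for $\omega'$ at time $m\tau$. By \eqref{eq:weak}, $u((n+m)\tau)\ge e^{\omega'm\tau}u(n\tau)>0$ for all large $n$. With \eqref{eq:apriori} for the intermediate times, this gives $\liminf_tt^{-1}\log w(t)\ge\omega'$. The matching upper bound follows from $\lambda_*=\lambda'$, applied from a time at which $w$ is small enough.
\end{proof}

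\section{The critical case}\label{sec:3}

\subsection{Main result}

In this section we suppose that $\kappa>0$ and that $\sigma\sigma^{\mathsf T}\ge cI_d$ for some $c>0$. We also suppose that $\Delta$ has a zero in $\{\Re z\ge0\}$, since otherwise Theorem~\ref{th:1} gives exponential stability.

Let $\Pi$ now be the Riesz projection of $Q_1$ associated with $\{|\zeta|\ge1\}$. By (F), it has finite rank $n$. Let $\varphi=(\varphi_1,\dots,\varphi_n)$ be a real basis of its range. Then $Q_t\varphi=e^{tA}\varphi$ for a real matrix $A$. By Lemma~\ref{lem:zeros}, the eigenvalues of $A$ are the zeros of $\Delta$ in $\{\Re z\ge0\}$.

\begin{theorem}\label{th:2}
Under Assumption~\ref{ass} and the hypotheses above, fix an integer $r\ge2$. There are $\delta_0,\delta_1,\beta,C>0$ and probability measures $\pi_a\in\cP_1$, indexed by $a\in\R^n$ with $|a|<\delta_0$, such that
\[\pi_0=\nu_\infty,\qquad\ps{\pi_a-\nu_\infty,\varphi}=a,\]
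and $a\mapsto\pi_a-\nu_\infty$ is $C^r$ for the $W_1$ and total variation norms. Define the vector field
\[G(a):=Aa+\iint\nabla\varphi(x)F(x,y)\,(\pi_a-\nu_\infty)(\d x)\,(\pi_a-\nu_\infty)(\d y).\]
\begin{enumerate}[label=(\alph*)]
\item If $\dot a_t=G(a_t)$, the solution of \eqref{eq:MV} started from $\pi_{a_0}$ has law $\pi_{a_t}$.
\item Let $T\le\infty$. If $W_1(\mu_t,\nu_\infty)\le\delta_1$ on $[0,T)$, there is a solution of $\dot a_t=G(a_t)$ such that
\[W_1(\mu_t,\pi_{a_t})\le Ce^{-\beta t}W_1(\mu_0,\nu_\infty),\qquad0\le t<T.\]
\item $\nu_\infty$ is stable (respectively, asymptotically stable) if and only if $0$ is a stable (respectively, asymptotically stable) equilibrium of $\dot a=G(a)$.
\end{enumerate}
\end{theorem}

Since $G$ is $C^r$, the usual normal form methods apply. For instance, if $n=1$, $A=0$ and $G''(0)\ne0$, then $\nu_\infty$ is unstable.

\subsection{Proof}

We use the Lyapunov-Perron method, see \cite{Henry,VI}. Its usual cut-off would produce a manifold of signed measures. To avoid this, we add a small drift that pushes solutions outwards, in the spirit of Fenichel's overflowing manifolds \cite{Fenichel}. Backward orbits then never reach the region where the cut-off acts, and they can be identified with laws of diffusions.

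\medskip\noindent\textbf{Step 1. A semilinear equation.}
By ellipticity, $\Law(Y^x_t)$ has a density and full support for $t>0$. By Girsanov's theorem, the same holds for $Y^{k,x}$. In particular $\Sigma=\R^d$ and $\cX=\cC$. For bounded $g\in\cC$, the Bismut-Elworthy-Li formula \cite{EL} gives
\[\norm{\nabla P_tg}_\infty\le Ct^{-1/2}\norm g_\infty,\qquad0<t\le1.\]
The constant depends only on $c$ and on the bounds in Assumption~\ref{ass}, so the case of $C^1$ coefficients follows by mollification.

Let $\cE$ be the closure in $\cX^*$ of the real measures of total mass zero with a first moment. For $m\in L^1(\R^d;\R^d)$, define $\Gamma(m)$ by $\ps{\Gamma(m),f}=\int m\cdot\nabla f\,\d x$. Then $\norm{\Gamma(m)}\le\norm m_{L^1}$. Approximating $m$ by smooth fields with compact support shows that $\Gamma(m)\in\cE$.

Let $\cE_1$ be the set of $\eta\in\cE$ that are given, on bounded test functions, by a density in $L^1$. We denote this density by $\eta$ as well, and put $\norm\eta_1:=\norm\eta+\norm\eta_{L^1}$. Both $\cE$ and $\cE_1$ are separable Banach spaces. For $\eta\in\cE_1$ the field $k^\eta$ is bounded and Lipschitz, because $\norm{F(x,\cdot)-F(x',\cdot)}_\infty\le C|x-x'|$.

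The action $\eta\mapsto\eta P_t$ is strongly continuous on $\cE$, as one checks on measures by dominated convergence. By \eqref{eq:K}, $\eta K=\Gamma(k^\eta\nu_\infty)\in\cE$. So $\eta\mapsto\eta Q_t$ is the strongly continuous semigroup on $\cE$ obtained from $P_t$ by the bounded perturbation $K$, both being given by the same Dyson series \cite[Ch.~III]{EN}.

By duality, $P_t$ contracts the $L^1$ norm and maps $\cE$ to $\cE_1$ with norm at most $Ct^{-1/2}$, for $t\le1$. By Duhamel's formula, $Q_t$ satisfies the latter bound too, and it is bounded on $\cE_1$ uniformly in $t\le1$.

By Runge's theorem, $\Pi$ is a norm limit of polynomials in $Q_1$, so it preserves $\cE$. Moreover $\cE\Pi=\cE\Pi Q_1\subset\cE_1$. The map $\mathsf a(\eta):=\ps{\eta,\varphi}$ is an isomorphism from $\cE\Pi$ to $\R^n$, and we denote its inverse by $\iota$. On $\cE\Pi$, the semigroup $Q_t$ extends to negative times. Altogether, there is $\beta>0$ such that for $t>0$,
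\begin{equation}\label{eq:dich}
\begin{gathered}
\norm{\eta P_t}_1+\norm{\eta(I-\Pi)Q_t}_1\le Ct^{-1/2}e^{-2\beta t}\norm\eta,\\
\norm{\eta(I-\Pi)Q_t}_1\le Ce^{-2\beta t}\norm\eta_1,\qquad\norm{\eta\Pi Q_{-t}}_1\le C(1+t)^n\norm\eta.
\end{gathered}
\end{equation}

The map $N(\eta):=\Gamma(k^\eta\eta)$ is a bounded quadratic map from $\cE_1$ to $\cE$. For a solution of \eqref{eq:MV}, formula \eqref{eq:VC} reads
\begin{equation}\label{eq:mild}
\eta_t=\eta_sQ_{t-s}+\int_s^tN(\eta_u)Q_{t-u}\,\d u,\qquad s\le t.
\end{equation}
Lemma~\ref{lem:sens} gives $\eta_t=\eta_0P_t+\int_0^t\Gamma(k_s\mu_s)P_{t-s}\,\d s$. With \eqref{eq:apriori} and \eqref{eq:dich}, this yields
\begin{equation}\label{eq:smooth}
\norm{\eta_t}_1\le Cw(t-1),\qquad t\ge1.
\end{equation}

\medskip\noindent\textbf{Step 2. A modified equation.}
The gradients $\nabla\varphi_i$ are linearly independent and $\nu_\infty$ has full support. So there are smooth fields $h_1,\dots,h_n$ with compact support such that $\ps{\nu_\infty,\nabla\varphi_i\cdot h_j}=\delta_{ij}$. Let $\chi:\R^n\to[0,1]$ be smooth, equal to $1$ for $|a|\le1$ and to $0$ for $|a|\ge2$. For parameters $0<\delta_0\le\delta\le\theta\le1$, and with $a=\mathsf a(\eta)$, put
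\[v_a:=\theta\,(1-\chi(a/\delta_0))\sum_ja_jh_j,\qquad R(\eta):=\chi(a/\delta)\bigl[N(\eta)+\Gamma(v_a(\nu_\infty+\eta))\bigr].\]
The \emph{modified equation} is \eqref{eq:mild} with $R$ in place of $N$. Note that $R=N$ when $|a|\le\delta_0$.

On the convex set $\cZ:=\{\eta\in\cE_1:\norm{\eta(I-\Pi)}_1\le\delta\}$, the map $R$ has bounded derivatives of all orders. There,
\[\norm R\le C\theta\delta,\qquad\norm{R'}\le C\theta,\]
with $C$ independent of the three parameters.

Let $\cY_\gamma$ be the space of Borel paths $(y_t)_{t\le0}$ in $\cE_1$ with finite norm $\sup_te^{\gamma t}\norm{y_t}_1$. For a path $g$ in $\cE$, define
\[(\cT g)_t:=\int_{-\infty}^tg_s(I-\Pi)Q_{t-s}\,\d s-\int_t^0g_s\Pi Q_{t-s}\,\d s.\]
Put $\gamma_0=\beta/(r+1)$. By \eqref{eq:dich}, the norm of $\cT g$ in $\cY_\gamma$ is at most $C\sup_te^{\gamma t}\norm{g_t}$, uniformly in $\gamma\in[\gamma_0,\beta]$. We fix $\theta$ so small that $y\mapsto\cT R(y)$ maps $\cZ$-valued paths to $\cZ$-valued paths, and is $\frac12$-Lipschitz on them in all these norms. Then, for each $a\in\R^n$, the equation
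\begin{equation}\label{eq:LP}
y_t=\iota(e^{tA}a)+(\cT R(y))_t,\qquad t\le0,
\end{equation}
has a unique $\cZ$-valued solution $y(a)\in\cY_{\gamma_0}$. It is Lipschitz in $a$, with a constant independent of $\delta$ and $\delta_0$. Put $\Psi(a):=y_0(a)$, so that $\Psi(0)=0$ and $\mathsf a(\Psi(a))=a$.

Any $\cZ$-valued solution of the modified equation on $(-\infty,0]$ grows at most polynomially, since $R$ is bounded. It satisfies \eqref{eq:LP} with $a=\mathsf a(y_0)$, as one sees by letting $s\to-\infty$ in its $(I-\Pi)$-component. Conversely, $y(a)$ solves the modified equation. By time translation, $y_t(a)=\Psi(a_t)$, where $a_0=a$ and
\begin{equation}\label{eq:ode}
\dot a_t=\tilde G(a_t),\qquad\tilde G(a):=Aa+\mathsf a(R(\Psi(a))).
\end{equation}
This vector field is globally Lipschitz. Translating time again, we see that $\Psi(a_t)$ solves the modified equation on $\R$ for every solution of \eqref{eq:ode}.

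\medskip\noindent\textbf{Step 3. The manifold consists of probability measures.}
For $2\delta_0\le|a|\le\delta$, the choice of the $h_j$ gives
\[\tilde G(a)=(A+\theta)a+O(|a|^2),\]
with a constant independent of $\delta$ and $\delta_0$. The eigenvalues of $A+\theta$ have positive real parts. So $q(a):=\int_0^\infty|e^{-t(A+\theta)}a|^2\d t$ is a positive definite quadratic form, and $\nabla q(a)\cdot(A+\theta)a=|a|^2$.

Fix the ratio $\delta_0/\delta$ so small that the annulus $\{2\delta_0\le|a|\le\delta\}$ contains a level set of $q$. For $\delta$ small, $\nabla q\cdot\tilde G>0$ on this level set. Hence, if $|a|<\delta_0$, the backward orbit of $a$ satisfies $|a_t|\le\delta$ for all $t\le0$.

Along this orbit the cut-off $\chi(\cdot/\delta)$ equals $1$, and $y=y(a)$ is bounded by $C\delta$ in $\cE_1$. The field $k_t:=k^{y_t}+v_{a_t}$ is admissible, and $\norm{k_t}_\infty\le C\delta$. We write the modified equation with $P_t$ in place of $Q_t$, moving $y_tK$ into the source term, and let the initial time tend to $-\infty$. This gives
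\[y_t=\int_{-\infty}^t\Gamma\bigl(k_s(\nu_\infty+y_s)\bigr)P_{t-s}\,\d s.\]
Let $\rho^j_t$ be the law at time $t$ of the solution of \eqref{eq:frozen} with the extra drift $k$, started from $\nu_\infty$ at time $-j$. By Lemma~\ref{lem:sens}, $y^j:=\rho^j-\nu_\infty$ satisfies the same equation with the integral restricted to $[-j,t]$. By \eqref{eq:dich}, for $-j\le t\le0$,
\[\norm{y_t-y^j_t}_1\le Ce^{-2\beta(t+j)}+C\delta\int_{-j}^t\frac{e^{-2\beta(t-s)}}{\sqrt{t-s}}\norm{y_s-y^j_s}_1\,\d s.\]
Multiply by $e^{\beta(t+j)}$ and take the supremum over $t$. For $\delta$ small, which we now fix, we obtain $\norm{y_0-y^j_0}_1\le Ce^{-\beta j}$. Since $(\cP_1,W_1)$ is complete, $\rho_0^j$ converges to some $\pi_a\in\cP_1$, and $\Psi(a)=\pi_a-\nu_\infty$.

For $|a|<\delta_0$ we have $R(\Psi(a))=N(\Psi(a))$ and $\tilde G(a)=G(a)$. Thus, in the situation of (a), both $\Psi(a_t)$ and $\eta_t$ are locally bounded solutions of \eqref{eq:mild} in $\cE_1$, with the same initial value. They coincide by Gr\"onwall's lemma with the kernel $t^{-1/2}$. This proves (a).

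\medskip\noindent\textbf{Step 4. Regularity.}
Put $y=y(a)$, $\xi=y(a+a')-y(a)$ and $s=|a'|e^{-\gamma_0t}$, so that $\xi_t=O(s)$. All the bounds in this step are uniform in $a$, $a'$ and $t\le0$. For $1\le j\le r$, Taylor's formula in \eqref{eq:LP} gives
\[\bigl(I-\cT R'(y)\bigr)\xi=\iota(e^{\cdot A}a')+\cT\Bigl[\sum_{i=2}^j\frac1{i!}R^{(i)}(y)(\xi,\dots,\xi)+O(s^{j+1})\Bigr].\]
The operator on the left is inverted by the same Neumann series in each of the spaces $\cY_{i\gamma_0}$, $1\le i\le r+1$. By induction on $j$, it follows that
\[\xi_t=p_1+\dots+p_j+O(s^{j+1}),\]
where $p_i=O(s^i)$ is a homogeneous polynomial of degree $i$ in $a'$. Indeed, insert the expansion of order $j-1$ into the sum and keep the terms of degree at most $j$. When $s\le1$, the discarded terms are $O(s^{j+1})$. When $s>1$, the sum and the retained terms are all $O(s^j)$.

At $t=0$ we obtain an expansion of $\Psi$ of order $r$ at every point, with a uniform remainder $O(|a'|^{r+1})$. Comparing the expansions at nearby points shows that the coefficients are continuous in $a$. By the converse of Taylor's theorem \cite[\S2]{AR}, $\Psi:\R^n\to\cE_1$ is $C^r$.

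\medskip\noindent\textbf{Step 5. Attraction.}
Suppose that $w\le\delta_1$ on $[0,T]$, with $1\le T<\infty$. If $\delta_1$ is small, \eqref{eq:smooth} shows that $\eta_t\in\cZ$ and $R(\eta_t)=N(\eta_t)$ on $[1,T]$. Put $\bar\eta_t=\eta_t$ on $[1,T]$ and $\bar\eta_t=0$ for $t<1$. This path solves the modified equation, except for a jump $\eta_1$ at time $1$.

Let $(a_t)$ solve \eqref{eq:ode} with $a_T=\mathsf a(\eta_T)$, and let $\cT_T$ be the operator $\cT$ with final time $T$ instead of $0$. The difference $\xi_t=\bar\eta_t-\Psi(a_t)$ satisfies, for $t\le T$,
\[\xi_t=\mathbf 1_{t\ge1}\,\eta_1(I-\Pi)Q_{t-1}-\mathbf 1_{t<1}\,\eta_1\Pi Q_{t-1}+\bigl(\cT_T[R(\bar\eta)-R(\Psi(a_\cdot))]\bigr)_t.\]
The number $M=\sup_{t\le T}e^{\beta t}\norm{\xi_t}_1$ is finite. By \eqref{eq:dich} and the choice of $\theta$, we have $M\le C\norm{\eta_1}_1+M/2$. By \eqref{eq:smooth}, $M\le Cw(0)$, with $C$ independent of $T$. Using \eqref{eq:apriori} for $t<1$, we conclude that
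\[\norm{\eta_t-\Psi(a_t)}\le Ce^{-\beta t}w(0),\qquad0\le t\le T.\]
In particular $|a_t|\le C\delta_1\le\delta_0/2$ for $\delta_1$ small, so that $\dot a_t=G(a_t)$. This proves (b) for finite $T\ge1$. For $T<1$ one takes $a\equiv0$. For $T=\infty$, one takes a limit point of the initial values $a_0$ as the finite horizon tends to infinity.

\medskip\noindent\textbf{Step 6. Conclusion.}
We have $C^{-1}|a|\le W_1(\pi_a,\nu_\infty)\le C|a|$. So, by (a), stability and asymptotic stability pass from $\nu_\infty$ to the equilibrium $0$.

Conversely, suppose that $0$ is stable, and fix $\epsilon\in(0,\delta_1)$. Apply (b) up to the first time $T$ at which $w=\epsilon$. Then $|a_0|\le Cw(0)$, and $w(t)\le C|a_t|+Ce^{-\beta t}w(0)$ on $[0,T)$. If $w(0)$ is small enough, the right-hand side stays below $\epsilon/2$. Hence $T=\infty$, and $\nu_\infty$ is stable. If moreover $a_t\to0$, the same inequality gives $w(t)\to0$. This proves (c).\qed

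\end{document}
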